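\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\CC{{\mathcal{C}}}
\def\e{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Abel universal functions and Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varrho=(r_n)_n$ be a sequence in $[0,1)$ with limit $1$. A holomorphic function on the unit disc is $\varrho$-Abel universal if its dilates $f(r_n\cdot)$ are dense in $\CC(K)$ for every proper compact subset $K$ of the unit circle. Charpentier and Mouze separated this class from the other usual classes of universal functions, and showed in particular that it is not comparable with the class of Taylor series that are universal on the circle. We give a short proof of their result in full. Their three inductive constructions are replaced by a single lemma, obtained by rounding the coefficients of a Runge polynomial, and by the substitution $z\mapsto z^2$. We also give a short proof that some $\varrho$-Abel universal function has no $\varrho$-Abel universal derivative of any positive order.
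\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ its boundary, and $H(\D)$ the Fr\'echet space of holomorphic functions on $\D$. Three classical ways of assigning boundary values to $f=\sum_ka_kz^k\in H(\D)$ use its partial sums, its Ces\`aro means and its dilates:
\[
S_n(f)(z)=\sum_{k=0}^na_kz^k,\qquad \sigma_n(f)=\frac1{n+1}\sum_{k=0}^nS_k(f),\qquad f_r(z)=f(rz).
\]
For a generic $f$, each of these families approximates every continuous function on every proper compact subset of $\T$. For partial sums this is due to Nestoridis \cite{Nes}; the corresponding class is denoted by $\UU(\D,\T)$, and its analogue for Ces\`aro means by $\UU_{Ces}(\D,\T)$. For dilates it is due to Charpentier \cite{Charp}. One obtains the class $\UU_A(\D,\varrho)$ if the radii are taken from a prescribed sequence $\varrho$, and the class $\UU_A(\D)$ of \emph{Abel universal functions} if they are free. Both lie in the class $\UU_C(\D)$ of functions with maximal cluster set along every path to a boundary point.

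All these classes are residual in $H(\D)$, so a function that distinguishes two of them is exceptional. Answering a question from \cite{Charp}, Charpentier and Mouze \cite[Proposition 3.4]{CM} proved that, for every $\varrho$, none of the sets
\[
\UU_A(\D,\varrho)\setminus\UU_{Ces}(\D,\T),\qquad \UU_A(\D)\setminus\UU_A(\D,\varrho),\qquad \UU_C(\D)\setminus\UU_A(\D)
\]
is empty, and that $\UU_A(\D,\varrho)$ and $\UU(\D,\T)$ are not comparable. Each set is treated there by its own construction. The first is a double induction, in which Mergelyan polynomials are corrected one coefficient at a time so as to keep $|\sigma_k(f)(1)|$ away from $0$. The third uses an exhaustion by notched discs, together with segments placed alternately on two radii. The non-comparability then follows from two earlier results: the inclusion $\UU(\D,\T)\subset\UU_{Ces}(\D,\T)$, and Costakis' theorem \cite{Cos} that a universal Taylor series can be Abel summable at a boundary point. Later, by a further construction, Charpentier, Manolaki and Maronikolakis \cite{CMM1} obtained Abel universal functions whose partial sums tend to $\infty$ on a given countable subset of $\T$.

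Our purpose is to give a simpler proof of the theorem of Charpentier and Mouze. We require the Ces\`aro means at $1$ to be \emph{Gaussian integers}. This condition is preserved by sums and limits, so a correction does not depend on the previous ones, and Baire's theorem can replace the induction. We show that if $w\in H(\D)$ has no zero on the circles $|z|=r_n$, then some function
\[
w(z)\sum_{k\geq0}(k+1)c_kz^k,\qquad c_k\in\Z[i],
\]
belongs to $\UU_A(\D,\varrho)$. The choice $w=(1-z)^2$ gives an element of the first set. A function $w$ vanishing on $\varrho$, used with other radii, gives an element of the second. Finally $f(z^2)$ belongs to the third whenever $f$ is Abel universal. Neither of the two earlier results is needed: the partial sums of the first example are also Gaussian integers at $1$, and a few lines give an element of $\UU(\D,\T)$ with non-negative real part on a radius. The only tools are classical theorems of Baire, Runge and Weierstrass.

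Several ingredients have precedents. Rounding coefficients is a basic device of approximation by integral polynomials \cite{Fer}. Charpentier and Mouze use integer parts for another problem, that of derivatives of universal Taylor series \cite[Theorem 4.3]{CM}. There the rounding errors are absolutely summable on $\T$, so that a given universal series can be rounded; here they need not even be bounded. Baire's theorem is applied to power series with coefficients in a fixed bounded set in \cite{MM}. That $f(z^2)$ is not Abel universal is also a special case of a result on finite Blaschke products in \cite[Section 3]{CMM2}.

Section \ref{prelim} contains the definitions and the standard tools. The comparison theorem is proved in Section \ref{compare}. In Section \ref{deriv}, which is independent of Section \ref{compare}, the same tools give a stronger form of the result of \cite{CM} that differentiation does not preserve $\UU_A(\D,\varrho)$.

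\section{Preliminaries}\label{prelim}

We write $\N=\{0,1,2,\ldots\}$, $D_r=\{z\in\C:|z|\leq r\}$ and $\|h\|_E=\sup_E|h|$. An \emph{arc} is a closed subarc of $\T$ other than $\T$. Throughout, $\varrho=(r_n)_n$ is a sequence in $[0,1)$ with limit $1$; it need not be monotone.

We call a sequence in $\CC(\T)$ \emph{universal} if its restrictions to $K$ are dense in $\CC(K)$ for every non-empty compact set $K\subsetneq\T$. As $\CC(K)$ has no isolated point, each element of $\CC(K)$ is then the limit of a subsequence.

\begin{defi}
Let $f\in H(\D)$.
\begin{enumerate}
\item We write $f\in\UU(\D,\T)$, $f\in\UU_{Ces}(\D,\T)$ or $f\in\UU_A(\D,\varrho)$ if the sequence $(S_n(f))_n$, $(\sigma_n(f))_n$ or $(f_{r_n})_n$, respectively, is universal.
\item We write $f\in\UU_A(\D)$ if, for every compact set $K\subsetneq\T$ and every $\vp\in\CC(K)$, there are $s_n\in[0,1)$ with $s_n\to1$ such that $f_{s_n}\to\vp$ uniformly on $K$.
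\item A path to $\zeta\in\T$ is a continuous map $\gamma:[0,1)\to\D$ with limit $\zeta$ at $1$. We write $f\in\UU_C(\D)$ if, for every path $\gamma$ to a point of $\T$ and every $c\in\C$, there are $t_n\to1$ such that $f(\gamma(t_n))\to c$.
\end{enumerate}
\end{defi}

We recall why
\begin{equation}\label{incl}
\UU_A(\D,\varrho)\subset\UU_A(\D)\subset\UU_C(\D).
\end{equation}
The first inclusion is immediate. For the second, given a path $\gamma$ to $\zeta$ and $c\in\C$, take an arc $K$ that is a neighbourhood of $\zeta$ in $\T$, and $s_n\to1$ with $\|f_{s_n}-c\|_K\to0$. For large $n$ there is $t_n$ with $|\gamma(t_n)|=s_n$. Then $t_n\to1$, so $\gamma(t_n)\in s_nK$ eventually, and $f(\gamma(t_n))\to c$.

\medskip

Runge's theorem states that a function $h$ holomorphic near a compact set $L$ with connected complement is a uniform limit on $L$ of polynomials \cite[Chapter 13]{Rud}. We only apply it to
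\[
L=D_r\cup sK,\qquad 0<r<s\leq1,\quad K\text{ an arc}.
\]
As is well known, if $h$ vanishes near $D_r$, the polynomials can be taken divisible by any prescribed power $z^N$: approximate $z^{-N}h$, and multiply by $z^N$.

We use Baire's theorem through the usual universality criterion (see \cite{GE}), applied to closed subsets of $H(\D)$.

\begin{lemma}\label{baire}
Let $X\subset H(\D)$ be closed and non-empty, and let $T_n:X\to\CC(\T)$, $n\in\N$, be continuous. Suppose that for all $g\in X$, $r\in(0,1)$, $\e>0$, every arc $K$ and every Laurent polynomial $\vp$, there are $f\in X$ and $n\in\N$ with
\begin{equation}\label{approx}
\|f-g\|_{D_r}<\e\quad\text{and}\quad\|T_nf-\vp\|_K<\e.
\end{equation}
Then $(T_nf)_n$ is universal for some $f\in X$.
\end{lemma}

\begin{proof}
The sets $\bigcup_n\{f\in X:\|T_nf-\vp\|_K<1/j\}$ are open and dense in the complete metric space $X$. Let $j$ range over the positive integers, $K$ over the arcs whose endpoints are roots of unity, and $\vp$ over the Laurent polynomials with coefficients in $\Q+i\Q$. By Baire's theorem these countably many sets have a common element. It has the required property, since each compact set $K'\subsetneq\T$ lies in one of these arcs, and these $\vp$ are dense in $\CC(K')$.
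\end{proof}

\section{Abel universality versus other notions of universality}\label{compare}

The following statement contains all of \cite[Proposition 3.4]{CM}. Assertion (d) also follows from \cite{Cos}.

\begin{thm}\label{main}
For every $\varrho$, the following sets are non-empty:
\begin{enumerate}[(a)]
\item $\UU_A(\D,\varrho)\setminus\big(\UU_{Ces}(\D,\T)\cup\UU(\D,\T)\big)$;
\item $\UU_A(\D)\setminus\UU_A(\D,\varrho)$;
\item $\UU_C(\D)\setminus\UU_A(\D)$;
\item $\UU(\D,\T)\setminus\UU_C(\D)$.
\end{enumerate}
Consequently $\UU(\D,\T)$ is comparable under inclusion with neither $\UU_A(\D,\varrho)$ nor $\UU_A(\D)$.
\end{thm}

We first isolate the rounding argument. Let
\[
\Lambda=\Big\{\sum_{k\geq0}(k+1)c_kz^k\in H(\D):\ c_k\in\Z[i]\text{ for all }k\Big\}.
\]
This is an additive subgroup of $H(\D)$. It is closed because each Taylor coefficient is a continuous functional.

\begin{lemma}\label{round}
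If $w\in H(\D)$ has no zero on the circles $|z|=r_n$, $n\in\N$, then $wf\in\UU_A(\D,\varrho)$ for some $f\in\Lambda$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{baire} to $X=\Lambda$ and $T_nf=(wf)_{r_n}$. Given $g,r,\e,K,\vp$, fix $n$ with $s:=r_n>r$. Then choose $\delta>0$ and $N$ such that
\[
2\delta(1+\|w\|_{sK})<\e\quad\text{and}\quad\sum_{k\geq N}(k+1)s^k<\delta.
\]
Put $h=0$ near $D_r$ and $h(z)=\vp(z/s)/w(z)-g(z)$ near $sK$. Runge's theorem gives a polynomial $P=\sum_{k=N}^d(k+1)p_kz^k$ with $|P-h|<\delta$ on $D_r\cup sK$. Let $c_k$ be a Gaussian integer nearest to $p_k$, and let $Q=\sum_{k=N}^d(k+1)c_kz^k$. As $|c_k-p_k|\leq1$, we have $|Q-P|<\delta$ on $D_s$, and hence
\[
|Q-h|<2\delta\quad\text{on }D_r\cup sK.
\]
The function $f=g+Q$ belongs to $\Lambda$. It satisfies \eqref{approx}, because $f-g=Q-h$ on $D_r$ and $wf-\vp(\cdot/s)=w(Q-h)$ on $sK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
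(a) Lemma \ref{round} with $w=(1-z)^2$ gives a function
\[
F(z)=(1-z)^2\sum_{k\geq0}(k+1)c_kz^k,\qquad c_k\in\Z[i],
\]
in $\UU_A(\D,\varrho)$. Dividing a power series by $1-z$ replaces its coefficients by their partial sums. Doing so twice, we get
\begin{equation}\label{gen}
\frac{F(z)}{(1-z)^2}=\sum_{k\geq0}(k+1)\,\sigma_k(F)(1)\,z^k.
\end{equation}
Thus $\sigma_k(F)(1)=c_k$ and $S_k(F)(1)=(k+1)c_k-kc_{k-1}$, where $c_{-1}=0$. Both sequences lie in $\Z[i]$, so neither is dense in $\C=\CC(\{1\})$.

\medskip

(b) Since $r_n\to1$, Weierstrass' theorem \cite[Theorem 15.11]{Rud} provides $w\in H(\D)$ whose zero set is exactly $\{r_n:n\in\N\}$. Choose a sequence $\varrho'$ in $(0,1)$ that tends to $1$ and avoids this countable set. By Lemma \ref{round}, some multiple $F=wf$ belongs to $\UU_A(\D,\varrho')\subset\UU_A(\D)$. But $F(r_n)=0$ for all $n$, so $F\notin\UU_A(\D,\varrho)$.

\medskip

(c) By (a) and \eqref{incl}, there exists $F\in\UU_C(\D)$. Let $G(z)=F(z^2)$. If $\gamma$ is a path to $\zeta$, then $\gamma^2$ is a path to $\zeta^2$; hence $G\in\UU_C(\D)$. The dilates of $G$ are even, so they cannot approximate the function $z$ on $\{-1,1\}$. Hence $G\notin\UU_A(\D)$.

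\medskip

(d) The closed set $X=\{f\in H(\D):\re f\geq0\text{ on }[0,1)\}$ contains $0$ and is disjoint from $\UU_C(\D)$. It therefore suffices to check \eqref{approx} for this $X$ and $T_n=S_n$. Given $g,r,\e,K,\vp$, fix $r<s<t<1$. Runge's theorem gives a polynomial $P$ with
\[
\|P-(g+\e/3)\|_{D_t}<\e/3\quad\text{and}\quad\|P-\vp\|_K<\e.
\]
In particular $\re P>0$ on $[0,t]$. The monomial $(z/s)^N$ is non-negative on $[0,1]$. As $N\to\infty$, it tends uniformly to $0$ on $D_r$ and to $+\infty$ on $[t,1]$. So for large $N$ the function $f=P+(z/s)^N$ belongs to $X$ and satisfies $\|f-g\|_{D_r}<\e$ and $S_{N-1}(f)=P$, as required.

\medskip

The last assertion follows from (a), (d) and \eqref{incl}.
\end{proof}

\begin{rem}{\rm
A half-plane, as used in (d), could not replace the lattice in (a). Indeed, \eqref{gen} holds for every $F\in H(\D)$, and it expresses $F(r)$ as an average of the numbers $\sigma_k(F)(1)$ with weights $(1-r)^2(k+1)r^k$. If $F$ is Abel universal, the closed convex hull of these numbers is therefore $\C$.}
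\end{rem}

\section{Abel universality and differentiation}\label{deriv}

By \cite[Theorem 4.1]{CM}, for each $l\geq1$ there is a function in $\UU_A(\D,\varrho)$ whose $l$th derivative is not in $\UU_A(\D,\varrho)$. Adding a monomial, as in the proof of (d), gives a single function that works for all $l$.

\begin{thm}
For every $\varrho$ there is $f\in\UU_A(\D,\varrho)$ such that none of the derivatives $f^{(l)}$, $l\geq1$, belongs to $\UU_A(\D,\varrho)$.
\end{thm}

\begin{proof}
Consider the non-empty closed set
\[
X=\{f\in H(\D):\ \re f^{(l)}(r_m)\geq0\text{ whenever }1\leq l\leq m\}.
\]
If $f\in X$ and $l\geq1$, the sequence $(f^{(l)}(r_m))_m$ is not dense in $\C$, so $f^{(l)}\notin\UU_A(\D,\varrho)$. It remains to check \eqref{approx} for $T_nf=f_{r_n}$.

Given $g,r,\e,K,\vp$, fix $n$ with $s:=r_n>r$. Only finitely many $m$ satisfy $r_m<s$; choose $t\in(r,s)$ larger than all these $r_m$. By Runge's theorem, some sequence of polynomials converges uniformly to $g+\frac\e6e^z$ on $D_t$ and to $\vp(\cdot/s)$ on $sK$. Its derivatives converge in the interior of $D_t$. Hence one of its terms $P$ satisfies
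\[
\|P-g\|_{D_r}<\e/2,\qquad\|P(s\,\cdot)-\vp\|_K<\e/2,
\]
and $\re P^{(l)}(r_m)>0$ for the finitely many pairs $(l,m)$ with $1\leq l\leq m$ and $r_m<s$.

Choose $N\geq1$ with $N\geq\deg P$ and $\e N/2\geq\max_{l\geq1}\|P^{(l)}\|_{[s,1]}$. Put $q(z)=\frac\e2(z/s)^N$ and $f=P+q$. All derivatives of $q$ are non-negative on $[0,1]$, so $f$ satisfies the conditions defining $X$ when $r_m<s$. It also satisfies them when $r_m\geq s$, because $q^{(l)}\geq\e N/2$ on $[s,1]$ for $1\leq l\leq N$, while $f^{(l)}=0$ for $l>N$. Thus $f\in X$, and \eqref{approx} holds since $|q|\leq\e/2$ on $D_s$.
\end{proof}

\end{document}
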